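# A short proof of the Fiore–Mahmoud correspondence for second-order algebraic theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiore and Mahmoud proved that second-order equational presentations are equivalent to second-order algebraic theories, and that the models of a presentation are equivalent to the functorial models of its theory. We give a short, self-contained proof of both statements. The semantic equivalence follows from the freeness of the clone of terms. The syntactic equivalence is then deduced from the semantic one, using the fact that a theory carries a model of any signature whose operators are interpreted in it.

## 1. Introduction

Fiore and Mahmoud extended Lawvere's functorial semantics [12] to languages with variable binding and metavariables. Their main theorem consists of two equivalences: a syntactic one between presentations and theories, and a semantic one between algebraic and functorial models.

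**Previous proofs.** The theorem was announced in [6] and proved in [7, 13]. In [7] the two equivalences are treated separately, each by constructing functors in both directions and comparing their composites with identities. The argument relies on a family of substitution lemmas, on a comparison of clones with monoids quoted from [8], and on the soundness and completeness theorem of [5]. Arkor and McDermott [1] later developed a many-sorted generalisation to all orders, with presentations based on a λ-calculus. I know of no shorter proof of the theorem in its original form.

**What is new.** The contribution is the proof, which derives the syntactic equivalence from the semantic one. It has three steps.

1. Freeness of the clone of terms gives a single identity, (8) below. It contains the associativity of metasubstitution, the functoriality of interpretation and the soundness of the logic.
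2. The semantic equivalence, in any category with finite products, then follows by Lawvere's first-order argument.
3. We apply step 2 inside a second-order theory. A one-line calculation (Lemma 4) yields the universal property of the classifying category, and the syntactic equivalence follows formally.

Beyond the laws of ordinary substitution, only Lemma 1 requires an inductive calculation on terms. The following parts of [7] are replaced or removed.

| In [7] | Here |
|---|---|
| Metasubstitution Lemmas A.2–A.4; soundness, quoted from [5] | Lemma 1 and identity (8) |
| Lemmas 6.1 and 6.3 on translations | Instances of Proposition 5 |
| The recursive inverse functor of Appendix B and its verification | An instance of Proposition 5 |
| The two natural translations, Lemma 6.4 and the naturality checks of Theorem 6.6 | Not needed |
| Completeness, quoted from [5] | Not needed; it becomes a corollary |

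We use no result of the papers cited, only elementary category theory.

**Credit for the ingredients.** Freeness of second-order syntax is due to Hamana [10] and Fiore [4], building on [8]. Fiore and Szamozvancev [9] use initiality to derive syntactic laws and metasubstitution. Clones with binding operations appear in [7, 13], and Arkor and McDermott [2] develop them together with the shift construction used below. Trading variables for constants is the parameterisation of [7], an idea going back to Lambek [11]. The operations in Lemma 4 generalise those of the classifying clone in [7, Lemma 7.3].

## 2. Definitions and statement

An *arity* is a finite list $\Theta=(m_1,\dots,m_k)$ of natural numbers. Put $p+\Theta=(p+m_1,\dots,p+m_k)$. For a family $A=(A_n)_{n\ge0}$, put $A^\Theta=\prod_iA_{m_i}$. Maps and relations are extended to tuples componentwise.

**Terms.** A *signature* $\Sigma$ is a set of operators $\omega$, each with an arity $|\omega|$. Let $T(\Theta)_n$ be the set of terms, up to renaming of bound variables, with metavariables $\mathsf M_i$ taking $m_i$ arguments and with free variables among $x_1,\dots,x_n$. Each term is uniquely of one of the forms

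$$x_j\ \ (j\le n),\qquad \mathsf M_i[u]\ \ \big(u\in (T(\Theta)_n)^{m_i}\big),\qquad \omega_n(u)\ \ \big(u\in T(\Theta)^{n+|\omega|}\big).$$

In the last form, $\omega$ binds the variables after $x_n$ in each argument.

Write $t[u]$ for capture-avoiding substitution of $u_j$ for $x_j$. Put $\pi_i=\mathsf M_i[x_1,\dots,x_{m_i}]$ and $\mathrm{id}_\Theta=(\pi_1,\dots,\pi_k)$, so that $\mathsf M_i[u]=\pi_i[u]$. We also write $\omega$ for the term $\omega_0(\mathrm{id}_{|\omega|})\in T(|\omega|)_0$.

For $t\in T(\Theta)_n$ and $s\in T(\Psi)^{p+\Theta}$, the *metasubstitution with $p$ parameters* $t\{s\}_p\in T(\Psi)_{p+n}$ is defined by

$$\begin{aligned}x_j\{s\}_p&=x_{p+j},\\ \mathsf M_i[u]\{s\}_p&=s_i[x_1,\dots,x_p,u\{s\}_p],\\ \omega_n(u)\{s\}_p&=\omega_{p+n}(u\{s\}_p).\end{aligned}\tag{1}$$

**Presentations.** A *presentation* $\mathcal E$ is a signature $\Sigma$ with a set of axioms, each a pair of terms in some $T(\Theta)_n$. *Provable equality* $\equiv$ is the least family of equivalence relations that contains the axioms and satisfies, for all $p$,

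$$t\equiv t',\quad s\equiv s'\quad\Longrightarrow\quad t\{s\}_p\equiv t'\{s'\}_p.\tag{2}$$

This is the logic of [7, Figure 1], with canonical names and with the parameters listed first. Names and order are immaterial, since in either version the rule without parameters gives closure under renaming. (To rename variables, take $t=t'=\mathsf M[z_1,\dots,z_n]$.)

The *classifying category* $\mathbb M(\mathcal E)$ has the arities as objects. Its morphisms $\Psi\to\Theta$ are the elements of $T(\Psi)^\Theta$ modulo $\equiv$, and $t\circ s=t\{s\}_0$. Products are given by concatenation. We write $\mathbb M(\Sigma)$ when there are no axioms, in which case $\equiv$ is equality. We write $\mathbb M$ when there are no operators either.

**Theories.** In $\mathbb M$, let $\mathrm{ev}\colon(p+\Theta)\times(0)^p\to\Theta$ have components
$$\mathsf M_i\big[\mathsf N_1[\,],\dots,\mathsf N_p[\,],x_1,\dots,x_{m_i}\big],$$
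where the $\mathsf N_j$ are the metavariables of $(0)^p$. Let $J\colon\mathbb M\to\mathcal T$ be an identity-on-objects functor to a small category, preserving finite products. For $a\colon\Psi\to p+\Theta$ in $\mathcal T$, put

$$\widehat a=J(\mathrm{ev})\circ(a\times\mathrm{id})\colon\ \Psi\times(0)^p\to\Theta .$$

We call $\mathcal T$ a *second-order algebraic theory* if $J$ preserves exponentials by $(0)$, that is, if $a\mapsto\widehat a$ is bijective for $p=1$ and all $\Psi,\Theta$. By iteration it is then bijective for every $p$. (In [7] the last variable is evaluated rather than the first. The two choices differ by an automorphism of $1+\Theta$ in $\mathbb M$.)

A *theory morphism* is a functor commuting with the functors $J$. It necessarily preserves finite products. This defines the category $\mathbf{SOAT}$.

**Translations.** An assignment of a $\Sigma'$-term $\tau_\omega\in T'(|\omega|)_0$ to each $\omega\in\Sigma$ extends to all terms by

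$$\tau(x_j)=x_j,\qquad \tau(\mathsf M_i[u])=\pi_i[\tau u],\qquad \tau(\omega_n(u))=\tau_\omega\{\tau u\}_n.\tag{3}$$

It is a *translation* $\mathcal E\to\mathcal E'$ if it sends axioms to provable equations. Composition is given by $(\sigma\tau)_\omega=\sigma(\tau_\omega)$, and the identity by $\omega\mapsto\omega$. Translations with $\tau_\omega\equiv\tau'_\omega$ for all $\omega$ are identified. This identification is implicit in [7], and Remark 8 shows that it is necessary. We obtain the category $\mathbf{SOEP}$.

**Models.** $\mathbf{Mod}(\mathcal E)$ is the category of $\Sigma$-monoids satisfying the axioms, recalled in §4.2. The $\mathcal E$-clones in a category are defined in §4.1. We write $\mathrm{FP}(\mathcal T,\mathcal C)$ for the category of finite-product-preserving functors and natural transformations.

> **Theorem** (Fiore–Mahmoud).
>
> **(A)** The assignment $\mathcal E\mapsto\mathbb M(\mathcal E)$ is an equivalence $\mathbf{SOEP}\simeq\mathbf{SOAT}$. A pseudo-inverse is the internal language $\mathfrak E$ of §5.3. In particular, $\mathcal T\cong\mathbb M(\mathfrak E\mathcal T)$ and $\mathcal E\cong\mathfrak E\,\mathbb M(\mathcal E)$.
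>
> **(B)** For every presentation $\mathcal E$, we have $\mathbf{Mod}(\mathcal E)\simeq\mathrm{FP}(\mathbb M(\mathcal E),\mathbf{Set})$. More generally, for every category $\mathcal C$ with finite products, the category of $\mathcal E$-clones in $\mathcal C$ is equivalent to $\mathrm{FP}(\mathbb M(\mathcal E),\mathcal C)$.

Part (A) comprises Theorems 5.5, 6.5 and 6.6 of [7]. Part (B) comprises Theorem 7.6 and Proposition 7.5, the latter with a necessary correction (Remark 9). Together they give Corollary 7.7: $\mathrm{FP}(\mathcal T,\mathbf{Set})\simeq\mathbf{Mod}(\mathfrak E\mathcal T)$. The proof below also shows that $\mathbb M(\mathcal E)$ is a theory and that $\mathbf{SOEP}$ is a category.

## 3. Terms are free

A *clone* is a family of sets $A_n$ with elements $x_1,\dots,x_n\in A_n$ and maps $A_p\times(A_q)^p\to A_q$, written $(a,b)\mapsto a[b]$, such that

$$x_j[b]=b_j,\qquad a[x_1,\dots,x_p]=a\ \text{ in }A_p,\qquad a[b][c]=a[b[c]].$$

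The sort $q$ is part of the data of a tuple $b\in(A_q)^p$, even when $p=0$.

For $a\in A_{p+m}$ and $b\in(A_q)^p$, define substitution for the first $p$ variables by

$$a\cdot b=a[b^{\uparrow},x_{q+1},\dots,x_{q+m}]\in A_{q+m},\qquad\text{where } b^\uparrow=b[x_1,\dots,x_q]\in(A_{q+m})^p .$$

When $m=0$ this is $a[b]$. For $c\in(A_r)^q$ we have

$$(a\cdot b)\cdot c=a\cdot(b\cdot c),\tag{4}$$

since the clone laws reduce both sides to $a[(b[c])^\uparrow,x_{r+1},\dots,x_{r+m}]$.

An *operation of arity $\Theta$* on $A$ is a family of maps $o_p\colon A^{p+\Theta}\to A_p$ such that

$$o_p(a)\cdot b=o_q(a\cdot b)\qquad\big(b\in(A_q)^p\big).\tag{5}$$

A *$\Sigma$-clone* is a clone with an operation $(\omega_p)_p$ of arity $|\omega|$ for each $\omega\in\Sigma$. Homomorphisms preserve variables, substitution and these operations. We need two examples.

*Terms.* $T(\Theta)$ is a $\Sigma$-clone. The first clone law and (5) are clauses in the definition of capture-avoiding substitution. For the other two laws, name the bound variables of $a$ outside the list $x_1,x_2,\dots$. Substitution then passes unchanged through every constructor of $a$, so both laws reduce to the immediate case of a variable.

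*Shifts.* For a $\Sigma$-clone $A$, let $\delta^pA$ have sets $(\delta^pA)_n=A_{p+n}$, variables $x_{p+j}$, substitution $(a,b)\mapsto a[x_1,\dots,x_p,b]$ and operations $(\omega_{p+n})_n$. The clone laws are inherited from $A$, because $x_i[x_1,\dots,x_p,c]=x_i$ for $i\le p$. So is (5), because $a\cdot b$ in $\delta^pA$ is $a\cdot(x_1,\dots,x_p,b)$ in $A$. We have $\delta^p\delta^qA=\delta^{q+p}A$, and a homomorphism $A\to B$ restricts to a homomorphism $\delta^pA\to\delta^pB$.

**Lemma 1.** *For every $\Sigma$-clone $A$ and every $a\in A^\Theta$, there is exactly one homomorphism $h\colon T(\Theta)\to A$ with $h(\pi_i)=a_i$ for all $i$.*

*Proof.* Such a homomorphism must satisfy

$$h(x_j)=x_j,\qquad h(\mathsf M_i[v])=a_i[hv],\qquad h(\omega_n(v))=\omega_n(hv).\tag{6}$$

Define $h$ by these clauses. Then $h(\pi_i)=a_i$, and it remains to prove $h(t[u])=(ht)[hu]$. We use induction on $t$. The variable and metavariable cases follow from the first and third clone laws. For an operator, (5) gives

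$$h(\omega_p(v)[u])=\omega_q(h(v\cdot u)),\qquad h(\omega_p(v))[hu]=\omega_q(hv\cdot hu).$$

By the induction hypothesis these agree, provided that $h(u^\uparrow)=(hu)^\uparrow$.

First run the induction for tuples $u$ of variables. The proviso is then trivial, and the tuples $(u^\uparrow,x_{q+1},\dots)$ again consist of variables. Since $(-)^\uparrow$ is a substitution of variables, this first run proves the proviso for every $u$. Now run the induction for arbitrary $u$. ∎

Write $t^A(a)$ for $h(t)$. By uniqueness, every homomorphism $g\colon A\to B$ satisfies

$$g(t^A(a))=t^B(ga).\tag{7}$$

The clauses (1) are the clauses (6) for the $\Sigma$-clone $\delta^pT(\Psi)$. Thus
$$t\{s\}_p=t^{\delta^pT(\Psi)}(s).$$
For $a\in A^\Psi$, apply (7) to the homomorphism $(-)^A(a)\colon\delta^pT(\Psi)\to\delta^pA$. This gives

$$\boxed{\ (t\{s\}_p)^A(a)=t^{\delta^pA}\big(s^A(a)\big).\ }\tag{8}$$

When $p=0$ and $A$ is a clone of terms, (8) says that composition in $\mathbb M(\Sigma)$ is associative. The unit laws $\pi_i\{s\}_0=s_i$ and $t\{\mathrm{id}\}_0=t$ come from existence and uniqueness in Lemma 1. So $\mathbb M(\Sigma)$ is a category, and by (2) so is its quotient $\mathbb M(\mathcal E)$. In both, concatenation is a product, because morphisms are tuples and precomposition acts componentwise.

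## 4. The semantic equivalence

### 4.1 Clones and functors

$\Sigma$-clones are defined by ordinary many-sorted equations, so they make sense in any category $\mathcal C$ with finite products. By the Yoneda lemma, a $\Sigma$-clone structure on objects $A_n$ is a $\Sigma$-clone structure on the sets $\mathcal C(Y,A_n)$, natural in $Y$. We may therefore calculate with generalised elements. The clauses (6) define morphisms $t^A\colon A^\Theta\to A_n$, and (7) and (8) still hold. Product-preserving functors preserve $\Sigma$-clones and the morphisms $t^A$.

We say that $A$ *satisfies* the equation $(t,t')$ if $t^{\delta^qA}=t'^{\,\delta^qA}$ for all $q\ge0$. An *$\mathcal E$-clone* is a $\Sigma$-clone satisfying the axioms of $\mathcal E$.

The sets $\mathbb M(\Sigma)(\Psi,(n))=T(\Psi)_n$ form a $\Sigma$-clone, and precomposition is a homomorphism by Lemma 1. Hence the objects $U_n=(n)$ form a $\Sigma$-clone $U$ in $\mathbb M(\Sigma)$, the *generic clone*. Evaluating at the identity gives $t^U=t\{\mathrm{id}\}_0=t$.

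**Proposition 2.** *The formulas $F_A(\Theta)=A^\Theta$ and $F_A(t)=t^A$ define an equivalence $A\mapsto F_A$ from the category of $\mathcal E$-clones in $\mathcal C$ to $\mathrm{FP}(\mathbb M(\mathcal E),\mathcal C)$.*

*Proof.* Identity (8) for $\delta^qA$ reads
$$(t\{s\}_p)^{\delta^qA}=t^{\delta^{q+p}A}\circ s^{\delta^qA}.$$
So the equations satisfied by $A$ are closed under (2), and $F_A$ is well defined. The case $p=q=0$ shows that $F_A$ preserves composition. It preserves identities and finite products because $\pi_i^A$ is the $i$-th projection.

*Full and faithful.* By naturality with respect to projections, a natural transformation $F_A\to F_B$ amounts to a family $g_n\colon A_n\to B_n$ satisfying (7) for every term. Homomorphisms are such families. Conversely, such a family is a homomorphism, since each structure map of $A$ is the interpretation of a term: $x_j$, $\pi_1[\pi_2,\dots,\pi_{p+1}]$ or $\omega_p(\mathrm{id}_{p+|\omega|})$.

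*Essentially surjective.* Let $G\colon\mathbb M(\mathcal E)\to\mathcal C$ preserve finite products, and let $A$ be the image of $U$ under $\mathbb M(\Sigma)\to\mathbb M(\mathcal E)\to\mathcal C$. Since $t^U=t$, the canonical isomorphisms $G\Theta\cong A^\Theta$ identify $Gt$ with $t^A$. For an axiom $(t,t')$, rule (2) gives $t\{\mathrm{id}_{q+\Theta}\}_q\equiv t'\{\mathrm{id}_{q+\Theta}\}_q$. Hence, by (8),
$$t^{\delta^qA}=(t\{\mathrm{id}\}_q)^A=(t'\{\mathrm{id}\}_q)^A=t'^{\,\delta^qA}.$$
So $A$ is an $\mathcal E$-clone and $G\cong F_A$. ∎

### 4.2 Models are clones in sets

To finish (B), we unfold the definition of $\mathbf{Mod}(\mathcal E)$ in [7, §3.6]. Let $\mathbb F$ be the category of finite cardinals and functions, and let $ym=\mathbb F(m,-)$. In $\mathbf{Set}^{\mathbb F}$ we have $A^{ym}(p)=A(p+m)$.

A *$\Sigma$-monoid* is a monoid $A$ for the tensor product
$$(X\bullet Y)(q)=\int^pX(p)\times Y(q)^p$$
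with unit $y1$, equipped with a natural map $\prod_jA^{yr_j}\to A$ for each operator of arity $(r_1,\dots,r_l)$. These maps must commute with the multiplication via the *strength* $A^{yr}\bullet A\to(A\bullet A)^{yr}$. The strength sends the class of $(a,b)$ to that of $(a,(b^\uparrow,x_{q+1},\dots,x_{q+r}))$, where the $x_j$ come from the unit and $b^\uparrow$ is the image of $b$ under the inclusion $q\to q+r$.

Write $\rho a$ for $A(\rho)(a)$. By the universal property of the coend, a unit and a multiplication are elements $x_j$ and maps $(a,b)\mapsto a[b]$ satisfying
$$\rho x_j=x_{\rho j},\qquad \rho(a[b])=a[\rho b],\qquad(\rho a)[b]=a[b_{\rho1},\dots,b_{\rho p}].$$
On representatives, the three monoid laws are the three clone laws. They force
$$\rho a=\rho(a[x_1,\dots,x_p])=a[x_{\rho1},\dots,x_{\rho p}].$$
Conversely, in any clone this formula defines a functor satisfying the three preceding identities, by the clone laws. It also makes every clone homomorphism natural.

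Compatibility of an operator with the multiplication is exactly (5), and its naturality is the case of (5) in which $b$ consists of variables. So the category of $\Sigma$-monoids is isomorphic to that of $\Sigma$-clones in $\mathbf{Set}$.

It remains to compare the two notions of satisfaction. In [7], a term $t\in T(\Theta)_n$ denotes a map $[\![t]\!]\colon\prod_iA^{ym_i}\times yn\to A$, and an equation holds if its two sides denote the same map. For $a\in A^{q+\Theta}$, let $a^{(r)}=a\cdot(x_1,\dots,x_q)\in A^{q+r+\Theta}$ be $a$ with $r$ unused variables inserted. For $\rho\colon n\to q$, the definition of $[\![t]\!]$ reads

$$\begin{aligned}[\![x_j]\!](a,\rho)&=x_{\rho j},\\ [\![\mathsf M_i[u]]\!](a,\rho)&=a_i\big[x_1,\dots,x_q,[\![u]\!](a,\rho)\big],\\ [\![\omega_n(u)]\!](a,\rho)&=\omega_q\Big(\big([\![u_j]\!](a^{(r_j)},\rho+\mathrm{id}_{r_j})\big)_j\Big).\end{aligned}$$

The transpose $\prod_iA^{ym_i}\to A^{yn}$ of $[\![t]\!]$ sends $a$ to $h(t)=[\![t]\!](a^{(n)},\,j\mapsto q+j)$. With these arguments, the three clauses become
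$$h(x_j)=x_{q+j},\qquad h(\mathsf M_i[u])=a_i[x_1,\dots,x_q,hu],\qquad h(\omega_n(u))=\omega_{q+n}(hu).$$
These are the clauses (6) for $\delta^qA$. So the transpose has components $t^{\delta^qA}$, and the two notions of satisfaction agree.

Thus $\mathbf{Mod}(\mathcal E)$ is isomorphic to the category of $\mathcal E$-clones in $\mathbf{Set}$. With Proposition 2, this proves (B). ∎

## 5. The syntactic equivalence

### 5.1 The universal property

**Lemma 3.** *$\mathbb M(\mathcal E)$ is a second-order algebraic theory, and in it*

$$\widehat{t\{s\}_p}=t\circ\widehat s.\tag{9}$$

*Proof.* On terms, $a\mapsto\widehat a$ relabels $x_1,\dots,x_p$ as $\mathsf N_1[\,],\dots,\mathsf N_p[\,]$ and renumbers the other variables. This is a bijection $\delta^pT(\Psi)\to T(\Psi\times(0)^p)$. Its inverse is the metasubstitution with $p$ parameters that replaces $\mathsf N_j$ by $x_j$, and each $m$-ary metavariable $\mathsf M$ of $\Psi$ by $\mathsf M[x_{p+1},\dots,x_{p+m}]$. Both directions preserve $\equiv$ by (2), so $\mathbb M(\mathcal E)$ is a theory.

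The inverse is a homomorphism by Lemma 1. Hence $a\mapsto\widehat a$ is a homomorphism too, and (9) is an instance of (7). ∎

In an arbitrary theory, take (9) as the *definition* of $t\{s\}_p\colon\Psi\to(p+n)$, for morphisms $t\colon\Theta\to(n)$ and $s\colon\Psi\to p+\Theta$. Theory morphisms commute with composition and with $a\mapsto\widehat a$, so they preserve $t\{s\}_p$.

Every theory $\mathcal T$ contains a clone $P$, the image under $J$ of the generic clone of $\mathbb M$. It has $P_n=(n)$ and $P^\Theta=\Theta$, and theory morphisms preserve it. In $\mathbb M(\Sigma)$ it is the clone underlying $U$. By the definition of $\mathrm{ev}$, the morphism $J(\mathrm{ev})$ is the map
$$P^{p+\Theta}\times(P_0)^p\to P^\Theta,\qquad(a,c)\mapsto a\cdot c .$$

**Lemma 4.** *In a theory, every morphism $f\colon\Theta\to(0)$ is the component $o_0$ of an operation of arity $\Theta$ on $P$.*

*Proof.* Define $o_p\colon p+\Theta\to(p)$ by $\widehat{o_p}=f\circ J(\mathrm{ev})$. On generalised elements, this says that $o_p(a)\cdot c=f(a\cdot c)$ for $c\in(P_0)^p$. In particular $o_0=f$. For $b\in(P_q)^p$ and $c\in(P_0)^q$, identity (4) gives

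$$(o_p(a)\cdot b)\cdot c=o_p(a)\cdot(b\cdot c)=f(a\cdot(b\cdot c))=f((a\cdot b)\cdot c)=o_q(a\cdot b)\cdot c .$$

If $a$ and $b$ have domain $\Psi$, apply this on $\Psi\times(0)^q$, with $c$ the second projection. It shows that the two sides of (5) have the same image under the bijection $\widehat{(-)}$, so they are equal. ∎

**Proposition 5.** *Let $\mathcal T$ be a theory, with a morphism $f_\omega\colon|\omega|\to(0)$ for each $\omega\in\Sigma$. There is exactly one theory morphism $F\colon\mathbb M(\Sigma)\to\mathcal T$ with $F\omega=f_\omega$ for all $\omega$. It satisfies*

$$F(x_j)=x_j,\qquad F(\mathsf M_i[u])=\pi_i[Fu],\qquad F(\omega_n(u))=f_\omega\{Fu\}_n.\tag{10}$$

*It factors through $\mathbb M(\mathcal E)$ if and only if it identifies the two sides of each axiom of $\mathcal E$.*

*Proof.* By Lemma 4, the $f_\omega$ make $P$ into a $\Sigma$-clone $A$ in $\mathcal T$. Proposition 2, with no axioms, gives a functor $F_A\colon\mathbb M(\Sigma)\to\mathcal T$. It is the identity on objects, it sends $\omega$ to $f_\omega$, and it sends an operator-free term $t$ to $t^P=J(t^U)=Jt$. This proves existence.

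Any theory morphism preserves the projections, the clone $P$ and $t\{s\}_p$. Since $\omega_n(u)=\omega\{u\}_n$, this gives (10), and hence uniqueness. It also shows that the relation $Ft=Ft'$ is closed under (2), which proves the last assertion. ∎

### 5.2 The functor $\mathbb M(-)$ is full and faithful

The clauses (3) and (10) are the same. So the extension of an assignment $\tau$ to terms is the unique theory morphism $\mathbb M(\Sigma)\to\mathbb M(\Sigma')$ with $\omega\mapsto\tau_\omega$. By Proposition 5, its composite with $\mathbb M(\Sigma')\to\mathbb M(\mathcal E')$ factors through $\mathbb M(\mathcal E)$ exactly when $\tau$ is a translation. Call the resulting theory morphism $\mathbb M(\tau)$.

By uniqueness in Proposition 5, a theory morphism $G\colon\mathbb M(\mathcal E)\to\mathbb M(\mathcal E')$ equals $\mathbb M(\tau)$ exactly when each $\tau_\omega$ represents $G\omega$, and any choice of representatives is a translation. So translations, up to provable equality, correspond bijectively to theory morphisms.

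This bijection respects identities and composites, as one sees by evaluating at each $\omega$. Hence $\mathbf{SOEP}$ is a category and $\mathbb M(-)$ is a full and faithful functor.

### 5.3 The functor $\mathbb M(-)$ is essentially surjective

The *internal language* $\mathfrak E\mathcal T$ of [7] has an operator $\omega_f$ of arity $\Theta\times(0)^n$ for each $f\colon\Theta\to(n)$ in $\mathcal T$. Let $\mathsf t_f\in T(\Theta)_n$ be the term with $\widehat{\mathsf t_f}=\omega_f$. With named binders,
$$\mathsf t_f=\omega_f\big((\vec y_1)\mathsf M_1[\vec y_1],\dots,(\vec y_k)\mathsf M_k[\vec y_k],x_1,\dots,x_n\big).$$
The axioms are
$$s\equiv\mathsf t_{Js},\qquad\qquad \mathsf t_{g\circ\langle f_1,\dots,f_l\rangle}\equiv\mathsf t_g\{\mathsf t_{f_1},\dots,\mathsf t_{f_l}\}_0,$$
for all operator-free terms $s$ and all composable $g,f_1,\dots,f_l$. They say precisely that
$$\mu\colon\mathcal T\to\mathbb M(\mathfrak E\mathcal T),\qquad\langle f_1,\dots,f_l\rangle\mapsto(\mathsf t_{f_1},\dots,\mathsf t_{f_l})$$
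is a theory morphism.

Let $\varepsilon$ be the theory morphism into $\mathcal T$ given by Proposition 5 for the assignment $\omega_f\mapsto\widehat f$. Then $\widehat{\varepsilon\mathsf t_f}=\varepsilon\omega_f=\widehat f$, so $\varepsilon\mathsf t_f=f$. Therefore $\varepsilon$ identifies the two sides of each axiom, descends to $\mathbb M(\mathfrak E\mathcal T)$, and satisfies $\varepsilon\mu=\mathrm{id}$.

The composite $\mu\varepsilon$ fixes each $\mathsf t_f$, hence each $\omega_f=\widehat{\mathsf t_f}$. By uniqueness in Proposition 5 it is the identity. So $\mathcal T\cong\mathbb M(\mathfrak E\mathcal T)$.

Thus $\mathbb M(-)$ is an equivalence, with pseudo-inverse $\mathfrak E$. The pseudo-inverse sends $G\colon\mathcal T\to\mathcal T'$ to the translation corresponding to $\mu'G\varepsilon$. This is $\omega_f\mapsto\omega_{Gf}$, as in [7]. This proves (A). ∎

## 6. Two corollaries and two remarks

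**Corollary 6** (soundness and completeness [5]). *An equation is provable in $\mathcal E$ if and only if every model of $\mathcal E$ satisfies it.*

*Proof.* Soundness was shown in the proof of Proposition 2. If every model satisfies $(t,t')$, where $t,t'\in T(\Theta)_n$, then every product-preserving functor $\mathbb M(\mathcal E)\to\mathbf{Set}$ identifies $t$ and $t'$. Take the functor $\mathbb M(\mathcal E)(\Theta,-)$ and evaluate at $\mathrm{id}_\Theta$. ∎

**Corollary 7** (universal property of $\mathbb M$ [7, Proposition 4.2]). *Let $D$ be an exponentiable object of a category $\mathcal C$ with finite products. Up to isomorphism, exactly one functor $\mathbb M\to\mathcal C$ sends $(0)$ to $D$ and preserves finite products and exponentials by $(0)$.*

*Proof.* Put $A_n=(D^n\Rightarrow D)$, with $A_0=D$. The sets $\mathcal C(Y,A_n)\cong\mathcal C(Y\times D^n,D)$ form a clone, naturally in $Y$, with projections as variables and $a[b]=a\circ\langle\mathrm{pr}_Y,b\rangle$. The map $(a,c)\mapsto a\cdot c$ from $A_{1+m}\times D$ to $A_m$ inserts $c$ as the first argument, so it exhibits $A_{1+m}$ as $D\Rightarrow A_m$. Hence $F_A$ has the required properties.

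By Proposition 2, any other such functor is isomorphic to $F_B$ for a clone $B$ with $B_0=D$. The maps $(a,c)\mapsto a[c]$, for $c\in D^n$, exhibit $B_n$ as $D^n\Rightarrow D$, and so identify $B_n$ with $A_n$. The laws $x_j[c]=c_j$ and $a[b][c]=a[b[c]]$ then force the two clone structures to agree. ∎

**Remark 8** (equality of translations). Part (A) requires provably equal translations to be identified. Indeed, $\mathbf{SOAT}$ has a terminal object, the theory in which every hom-set is a singleton. Without the identification, $\mathbf{SOEP}$ would have none: the presentation with one operator $\omega$ of arity $(0,0)$ and no axioms has the two distinct translations $\omega\mapsto\mathsf M_1[\,]$ and $\omega\mapsto\mathsf M_2[\,]$ into every presentation. The identification is used in [7, §6.4], where a translation is defined on representatives of equivalence classes.

**Remark 9** (satisfaction in clones). The definition of an $\mathcal E$-clone in [7, §7.2] imposes the axioms only for $q=0$. Propositions 7.2 and 7.5 there need them for all $q$, as in §4.1.

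To see this, take no operators and the axiom $\mathsf M_1[\,]\equiv\mathsf M_2[\,]$ with no free variables. At stage $q$ it says that $A_q$ has at most one element, so $\mathbf{Mod}(\mathcal E)$ is a preorder. The clone $T((1))$ has no closed terms, so it satisfies the condition for $q=0$. By Lemma 1 it has infinitely many endomorphisms, so the clones satisfying only that condition do not form a preorder. This correction does not affect the definition of $\mathbf{Mod}(\mathcal E)$ or the statement of [7, Theorem 7.6].
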